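# An Optimal Bound on the Neutrino Majorana Mass from Black Holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how large a neutrino Majorana mass black holes can generate in gravity with $n$ extra dimensions. We assume analyticity, and that above a threshold mass $M$ the lepton number violating two-body amplitude is suppressed by $e^{-S/2}$, where $S$ is the black hole entropy. We derive a sum rule that expresses the mass matrix through states lighter than $M$, plus a black hole term. Up to an explicit prefactor, this term is at most $e^{-c_nS_0/2}$, where $S_0$ is the entropy at threshold. The number $c_n$ is a ratio of Gamma functions, equal to $1.89$ for $n=6$ and divergent for $n=0$. The bound is optimal: every mass matrix that obeys it is realized by an explicit crossing symmetric amplitude. The exponent still exceeds $S_0/2$ if the suppression is assumed only at wide angles and for energies between $M$ and $2.5M$. With suppression at all angles, $n=6,7$ and a gravity scale of at least 1 TeV, black holes with entropy above 40 cannot account for the observed neutrino masses.

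---

If the fundamental scale of gravity $M_D$ lies near a TeV [1], particle collisions can form black holes [2]. Black holes are not expected to conserve lepton number, so virtual ones may induce the Weinberg operator [3] and give neutrinos a Majorana mass. Uehara [4] proposed this mechanism. Multiplying estimated suppression factors for a black hole of mass $5M_D$, he obtained three nearly degenerate neutrinos with

$$
m=0.75\ {\rm eV}\,\frac{1\ {\rm TeV}}{M_D}. \tag{1}
$$

Later treatments use a free black hole coupling [5], dimensional analysis [6], conjectured lower bounds on symmetry violation [7], or an exponential of the smallest entropy with an unknown prefactor [8]. The real process is better understood. A black hole of entropy $S$ should decay into a given two-body state with probability about $e^{-S}$ [9], and a wormhole reproduces this estimate for processes that violate a global charge [10]. A neutrino mass, however, is an amplitude at zero energy. Inserting the estimate into an ordinary dispersion relation gives a suppression $e^{-S_0/2}$, where $S_0$ is the entropy of the lightest black hole. The known model independent bound [11] comes from tree level unitarity and contains no entropy factor.

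In this letter, we show that the suppression is exponentially stronger than $e^{-S_0/2}$, and we find the best possible bound. We use the crossing symmetric curves of Auberson and Khuri [12] and the classical method of outer functions, which is standard in bounds on form factors [13]. Analyticity has long been known to limit how fast an amplitude can fall [14]. To our knowledge, the sum rule, the exponent and the extremal amplitude below are new.

We write the Weinberg operator as $-(m_{\alpha\beta}/2v^2)(L_\alpha H)(L_\beta H)$, with $v=174$ GeV. We treat leptons and Higgs bosons as massless and neglect the Standard Model couplings, which make $m$ run logarithmically. The extra dimensions are taken to be much larger than the black holes. Until stated otherwise, $n\ge1$.

Take a neutrino with unit flavor vector $w$. The amplitude for $\nu\nu H^0H^0$, with all particles incoming, is $\langle12\rangle F(s,t,u)$. Here $\langle12\rangle$ is the spinor product of the neutrino momenta, $s+t+u=0$, and $F$ is symmetric in $t$ and $u$. We define the totally symmetric function

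$$
f(s,t,u)=\frac{v^2}{6}\big[F(s,t,u)+F(t,u,s)+F(u,s,t)\big],\qquad f(0,0,0)=w^Tm\,w. \tag{2}
$$

Since $f$ is a quadratic form in $w$, a linear relation for $f$ is a relation between symmetric matrices. By Takagi's factorization, the largest neutrino mass is $\|m\|=\max_w|w^Tm\,w|$.

First, we specify what black holes do to this amplitude. With $M_D$ defined as in [4], the Schwarzschild radius at energy $E$ is

$$
R_S=\frac{1}{\sqrt\pi M_D}\left[\frac{8\,\Gamma(\frac{n+3}{2})}{n+2}\frac{E}{M_D}\right]^{1/(n+1)}.
$$

A rotating hole with horizon radius $r_h$ has entropy $4\pi Er_h/(n+2)$ [15]. We use the criterion of [16] that a hole forms at impact parameters below $2r_h$. The smallest entropy and the largest spin produced at energy $E$ are then

$$
S(E)=\frac{4\pi ER_S}{n+2}\left[1+\frac{(n+2)^2}{4}\right]^{-1/(n+1)},\qquad J(E)=\frac{n+2}{4\pi}S(E). \tag{3}
$$

Let $M$ be the mass above which we trust this description, and put

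$$
S_0=S(M),\qquad J_0=J(M)+1,\qquad \xi=\frac{E^2}{M^2},\qquad a=\frac{n+2}{2(n+1)}.
$$

Then $S(E)=S_0\xi^a$ and $J(E)+1\le J_0\xi^a$. We take $S_0\ge5$ and $J(M)\ge2$.

Following [9,10], suppose that each $\Delta L=2$ element of the $S$-matrix with spin $j\le J(E)$ has modulus at most $e^{-S(E)/2}$. The partial waves then obey $|a_j|\le\frac12e^{-S(E)/2}$.

- For $\nu H\to\bar\nu\bar H$, the amplitude is $16\pi\sum(2j+1)a_jd^j_{1/2,-1/2}(\theta)$. Here $|\langle12\rangle|=E\sin\frac\theta2$ and $|d^j_{1/2,-1/2}|\le(j+\frac12)\sin\frac\theta2$.
- For $\nu\nu\to\bar H\bar H$, the amplitude is $32\pi\sum_{j\ {\rm even}}(2j+1)a_jP_j(\cos\theta)$, and $|\langle12\rangle|=E$.

Both $\sum(j+\frac12)^2$ and $\sum_{j\ {\rm even}}(2j+1)$ are at most $(J+1)^3/3$. So in each channel the black hole waves give $|F|\le(16\pi/3E)(J+1)^3e^{-S/2}$. With $s=E^2$, this means $|f|\le B(s)$, where

$$
B(s)=B_0\,\xi^{\,r}e^{-S_0\xi^a/2},\qquad B_0=\frac{8\pi}{3}J_0^3\,\frac{v^2}{M},\qquad r=3a-\frac12. \tag{4}
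$$

This function decreases for $s\ge M^2$, because $S_0\ge6-1/a$. The inequality $|f|\le B$ is our physical input.

Second, we connect high and zero energy. Choose $q^2$ with $0\le q^2\le M^2/3$ and consider the curve [12]

$$
stu=q^2x,\qquad x\equiv-(st+tu+us).
$$

On this curve $s,t,u$ are the three roots of $\lambda^3=x(\lambda+q^2)$. The symmetric function $f$ therefore depends on $x$ alone, and $x=0$ is the point of zero energy. For $x>0$ exactly one root is positive. Calling it $s$, we find

$$
x=\frac{s^3}{s+q^2},\qquad \sin^2\theta=\frac{4q^2}{s+q^2}. \tag{5}
$$

All points with $s\ge M^2$ describe physical scattering. We make two assumptions, for every $w$.

**(A)** The function $f(x)$ is analytic off the cut $[0,\infty)$, is continuous up to both rims, and tends to $w^Tm\,w$ as $x\to0$. It obeys $|f|\le C\exp(|x|^{\gamma/2})$ for some $0<\gamma<1$.

**(B)** For $s\ge M^2$, $|f(x\pm i0)|\le B(s)$.

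For $q>0$, the analyticity in (A) follows from Mandelstam analyticity, since by (5) an invariant can lie on $[0,\infty)$ only if $x$ does. For $q=0$ it is the usual forward analyticity. Large $|x|$ is the Regge limit at momentum transfer $-q^2$, where gravity is expected to be polynomially bounded [17]. We do not need polynomial boundedness at positive momentum transfer, which is doubtful in gravity [9,18]. In (B), the lower rim is the complex conjugate of the amplitude for the inverse process, to which (4) applies equally. We assume no gap below $M$.

Third, we derive the sum rule. This step holds for any positive, piecewise smooth $B$ with $|\ln B|\le Cs^\gamma$ at large $s$. Let $x_0$ be the value of $x$ at $s=M^2$, and put

$$
p=\sqrt{1-x/x_0},\qquad {\rm Re}\,p>0.
$$

For $x>x_0$ we write $x=x_0(1+k^2)$, so that $p=\mp ik$ on the upper and lower rims. Regarding $B$ as a function of $k$, we define its outer function $f_*$ by

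$$
\ln f_*(x)=\frac2\pi\int_0^\infty\frac{p\,\ln B(k)}{p^2+k^2}\,dk. \tag{6}
$$

It is analytic and nonzero off $[x_0,\infty)$, and positive for real $x<x_0$. The real part of (6) is the Poisson integral of $\ln B$. Hence $|f_*|=B$ on both rims above $x_0$, and $\big|\ln|f_*|\big|\le C(1+|p|^\gamma)$ everywhere. At $x=0$ it equals

$$
m_{\max}\equiv f_*(0)=\exp\overline{\ln B},\qquad\text{where}\quad \overline{g}\equiv\frac2\pi\int_0^\infty\frac{g\,dk}{1+k^2}. \tag{7}
$$

Put $\rho=f/f_*$. Choose $\gamma<\gamma'<1$ and $\epsilon>0$, and consider $g(x)=\rho\,e^{-\epsilon p^{\gamma'}}/p$. Since ${\rm Re}\,p^{\gamma'}\ge|p|^{\gamma'}\cos(\pi\gamma'/2)$, this function vanishes at infinity. Cauchy's theorem gives

$$
g(0)=\frac1\pi\int_0^\infty\frac{dx}{x}\,{\rm Disc}\,g,\qquad {\rm Disc}\,g=\frac{g(x+i0)-g(x-i0)}{2i}.
$$

The lower end is understood as the limit of a shrinking circle around $x=0$.

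By (B), the rim values $\rho_\pm$ above $x_0$ obey $|\rho_\pm|\le1$, so we may let $\epsilon\to0$ by dominated convergence. Below $x_0$, ${\rm Disc}\,g={\rm Disc}f/(pf_*)$. Above $x_0$, ${\rm Disc}\,g=(\rho_++\rho_-)/2k$ and $dx/x=2k\,dk/(1+k^2)$. Multiplying by $f_*(0)$, we obtain

$$
m=m_{\rm light}+m_{BH}, \tag{8}
$$

with

$$
w^Tm_{\rm light}\,w=\frac1\pi\int_0^{x_0}\frac{dx}{x}\,\frac{W(x)\,{\rm Disc}f(x)}{\sqrt{1-x/x_0}},\qquad W(x)=\frac{f_*(0)}{f_*(x)}, \tag{9}
$$

$$
w^Tm_{BH}\,w=m_{\max}\,\overline{\tfrac12(\rho_++\rho_-)}.
$$

The average of 1 is 1, so

$$
\|m_{BH}\|\le m_{\max}. \tag{10}
$$

By unitarity, (9) involves only intermediate states lighter than $M$. In the mechanism of [4] the black hole is the only intermediate state, and then $m_{\rm light}=0$.

The weight $W$ does not enhance the light states. If $B$ is nonincreasing, then $d\mu=-d\ln B$ is a positive measure, and integrating (6) by parts gives

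$$
\ln f_*=\ln B(M^2)-\frac2\pi\int_0^\infty\arctan\frac{p}{k'}\;d\mu(k'). \tag{11}
$$

This decreases with $p$. The interval $0\le x<x_0$ corresponds to $1\ge p>0$, and therefore $0<W\le1$.

Finally, we show that (10) cannot be improved for the envelope (4), for any allowed $q$. On the upper rim, the imaginary part of (11) is

$$
\delta=\frac1\pi\int_0^\infty\ln\left|\frac{k+k'}{k-k'}\right|d\mu(k')\ \ge\ 0.
$$

For (4), $d\mu/dk'$ is smooth and of order $k'^{\,a-1}$ at infinity. So $\delta$ is continuous and grows at most like $s^a$, with $a<1$. Thus $\ln f_*$ obeys a once subtracted dispersion relation,

$$
\ln\frac{f_*(x)}{f_*(0)}=\frac x\pi\int_{x_0}^\infty\frac{\delta\;dx'}{x'(x'-x)}. \tag{12}
$$

We regard $\delta$ as a function of $s'$ through (5), and define

$$
G(s,t,u)=e^{h(s)+h(t)+h(u)},\qquad h(\lambda)=\frac1\pi\int_{M^2}^\infty ds'\,\delta(s')\left[\frac1{s'-\lambda}-\frac1{s'}\right]. \tag{13}
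$$

The function $G$ is totally symmetric and equals 1 at the origin. It is analytic except for cuts starting at $M^2$ in each channel.

On the curve we have $(s'-s)(s'-t)(s'-u)=(s'+q^2)(x'-x)$. Take the logarithmic derivative in $s'$ and subtract its value at $x=0$. This gives

$$
\sum_{\lambda=s,t,u}\left[\frac1{s'-\lambda}-\frac1{s'}\right]=\frac{dx'}{ds'}\,\frac{x}{x'(x'-x)}.
$$

Comparing with (12), we find $G=f_*(x)/m_{\max}$ on the curve.

Since $\delta\ge0$, $h$ is real and convex for $\lambda<M^2$. At fixed physical $s$, the sum $h(t)+h(-s-t)$ is then convex in $t$ and symmetric about $\theta=90^\circ$. So $|G|$ decreases toward $90^\circ$. It follows that $m_{\max}|G|\le B(s)$ for $s\ge M^2$, on the curve and at all wider angles. For $q=0$ this covers every angle.

Now take any complex symmetric $m$ with $\|m\|\le m_{\max}$, and multiply the tree amplitude of its Weinberg operator by $G$. The result has the correct isospin, statistics and crossing properties. It satisfies (A) and (B), has no absorptive part below $M$, and has mass matrix $m$. Hence (10) is attained. Moreover, no other sum rule that is linear in the absorptive part below $M$ can have a smaller remainder.

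We now evaluate the bound. Suppose that (4) holds at all angles, as it should if black holes are the only source of lepton number violation, and take $q=0$. With $k=\tan\alpha$ we have $\xi=1/\cos\alpha$, and (7) is the uniform average over $0<\alpha<\pi/2$. Therefore $\overline{\ln\xi}=\ln2$, and $\overline{\xi^a}$ is a Beta integral. The result is

$$
\boxed{\;m_{\max}=\frac{8\pi}{3}\,2^{\,r}J_0^3\,\frac{v^2}{M}\;e^{-c_nS_0/2},\qquad c_n=\frac{\Gamma\!\left(\frac{n}{4n+4}\right)}{\sqrt\pi\;\Gamma\!\left(\frac{3n+2}{4n+4}\right)}\;} \tag{14}
$$

| $n$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | $\infty$ |
|---|---|---|---|---|---|---|---|---|
| $c_n$ | 2.96 | 2.32 | 2.10 | 2.00 | 1.93 | 1.89 | 1.86 | 1.67 |

The number $c_n$ depends only on the scaling $S\propto E^{(n+2)/(n+1)}$. It is independent of the formation criterion and of the definition of $M_D$.

**Under assumptions (A) and (B), the mass matrices that black holes alone can generate are exactly the complex symmetric matrices with $\|m\|\le m_{\max}$.**

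For comparison, inserting $|{\rm Disc}f|\le B$ into the ordinary dispersion relation gives

$$
\frac2\pi\int_{M^2}^\infty\frac{ds}{s}B(s)\simeq\frac{4B_0}{\pi aS_0}\,e^{-S_0/2} \tag{15}
$$

at large $S_0$. An amplitude that saturated (15) would have a dispersive part falling only as $1/x$, in violation of (B). For $n=6$ and $S_0=40$, the bound (14) is about $10^6$ times smaller than (15).

For $n=0$ we have $a=1$, and the average of the entropy diverges. To treat this case, we freeze $B$ above some energy $E_c$, which gives an admissible envelope. Since $\int d\alpha/\cos\alpha={\rm arccosh}\,\xi$, equation (7) yields

$$
m_{\max}\le2^{\,r}B_0\exp\left[-\frac{S_0}{\pi}\,{\rm arccosh}\frac{E_c^2}{M^2}\right]. \tag{16}
$$

This falls as a power of $E_c$. In four dimensions, an amplitude that obeys (A) and (B) at all energies and has no absorptive part below $M$ therefore gives $m=0$. If an infrared cutoff limits the range of (B), the bound (16) still applies with finite $E_c$.

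The suppression (4) is least secure at small angles, where distant collisions could violate lepton number without forming a black hole. We can drop that part of the assumption. Take $q^2=M^2/3$ and any $n\ge0$. Assume (4) only for $M\le E\le E_c$, and only the power bound $|f|\le B_0\xi^r$ above $E_c$. Here $B_0$ and $r$ may be enlarged if necessary. We claim that (8) then holds with

$$
\|m_{BH}\|\le2^{\,r}B_0\,e^{-c\,S_0/2},\qquad c=\frac3\pi\arccos\frac{M}{E_c}, \tag{17}
$$

and that $0<W\le2^r$ whenever $E_c\ge2.5M$.

To prove this, set $\sigma=\sqrt{(3\xi+1)/4}$ for $E\le E_c$, and $\sigma=0$ above $E_c$. We have $\sigma\le\xi^{1/2}\le\xi^a$ and $1+k^2=4\xi^3/(3\xi+1)\ge\xi^2$. So $B_0(1+k^2)^{r/2}e^{-S_0\sigma/2}$ is a valid envelope. Its outer function is

$$
f_*=B_0(1+p)^re^{-S_0\Phi(p)/2},\qquad \Phi(p)=\frac2\pi\int_0^{k_c}\frac{p\,\sigma\,dk}{p^2+k^2},
$$

where $k_c$ corresponds to $E_c$.

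Put $k=\tan\alpha$ and $\cos\varphi=M/E$. For $E\le E_c$,

$$
\cos\alpha=\sigma\cos^3\varphi,\qquad \cos^2\alpha=\tfrac14(3\cos^4\varphi+\cos^6\varphi),\qquad \sin\alpha=\tfrac12(3\sin\varphi-\sin^3\varphi).
$$

Differentiating the last relation gives $\sigma\,d\alpha=\frac32d\varphi$. Hence $\Phi(1)=3\varphi_c/\pi$, which proves (17).

For the bound on $W$, it suffices that $\Phi$ is nondecreasing on $0<p\le1$. Integration by parts gives

$$
\frac\pi2(k_c^2+p^2)\,\Phi'(p)=\int_0^{k_c}\frac{k_c^2+p^2}{k^2+p^2}\,k\,\frac{d\sigma}{dk}\,dk-k_c\,\sigma(k_c).
$$

The right side decreases with $p$, so we need only check $p=1$. There

$$
\Phi'(1)=\frac3\pi\int_0^{\varphi_c}(1-2\cos^2\alpha)\,d\varphi\ \ge\ \frac3\pi\left(\varphi_c-\frac{23\pi}{64}\right),
$$

where we extended the integral of $2\cos^2\alpha$ to $\varphi=\pi/2$. This is positive, because $\arccos0.4=1.159$ exceeds $23\pi/64=1.129$. The claim follows.

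For $E_c=2.5M$, equation (5) shows that the entropy suppression is used only at angles between $26^\circ$ and $154^\circ$. Even so, $c=1.107$ is larger than 1. As $E_c\to\infty$, $c$ tends to $3/2$, and the suppression is needed only at transverse momenta of at least $M/2$.

We now compare (14) with experiment for $n=6,7$, the cases considered in [4]. Equation (3) gives

$$
S_0=0.84\,(M/M_D)^{8/7}\quad(n=6),\qquad S_0=0.79\,(M/M_D)^{9/8}\quad(n=7).
$$

At fixed $M/M_D$, $m_{\max}$ is proportional to $1/M_D$. We evaluate it at $M_D=1$ TeV, so the limits below hold for all $M_D\ge1$ TeV.

Oscillation data require $\|m\|\gtrsim0.05$ eV [19]. For $n=6$, $m_{\max}$ is $0.10$ eV at $M=28M_D$ and $0.03$ eV at $M=29M_D$. For $n=7$, it is $0.09$ eV at $M=32M_D$ and $0.03$ eV at $M=33M_D$. It decreases with $M$ beyond these values. Black holes can thus be the sole origin of the masses only if $S_0<40$. For $n=6$, the ordinary estimate (15) would have allowed entropies up to about 67.

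Neutrinoless double beta decay measures $|m_{ee}|$, which KamLAND-Zen limits to less than 28–122 meV [20]. Black holes can contribute any value from 0 to $m_{\max}$. For $S_0\ge45$, that is for $M\gtrsim32M_D$ ($n=6$) or $M\gtrsim36M_D$ ($n=7$), the contribution is below 1 meV. They then also add less than 3 meV to the sum of the masses, far below the cosmological limit of 0.12 eV [21].

At $M=5M_D$, the choice made in [4], $m_{\max}$ is tens of GeV. So (1) is not excluded. But the amplitudes (13) show that the same high energy bound is compatible with any spectrum and mixing in the eV range. Neither the value (1) nor the degeneracy of the three masses follows from it.

For $n=6,7$ and $M_D\ge1$ TeV, the constraints are therefore

$$
S_0<40\qquad\text{if black holes alone explain the oscillation data,} \tag{18a}
$$

$$
\|m_{BH}\|<1\ {\rm meV}\qquad\text{if }S_0\ge45. \tag{18b}
$$

These results have three limitations.

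- Assumptions (A) and (B) are expected properties of gravitational scattering. We have not derived them from a theory of quantum gravity.
- Optimality is meant within these assumptions. We do not claim that a complete theory realizes (13), or that the wide angle bound (17) is optimal.
- We do not bound $m_{\rm light}$. It contains any new particles below $M$, and also gravitational rescattering, which is strong between $M_D$ and $M$. An unsuppressed mass of order $v^2/M_D$ is therefore not ruled out, but (8) shows that it must be carried by the absorptive part below $M$.

In summary, we have replaced the estimate (1) by a sum rule whose black hole term has an optimal bound. The bound is set by an average of the entropy over all black hole masses, which is $c_n$ times the entropy of the lightest hole. For ten or eleven dimensions this nearly doubles the exponent given by an ordinary dispersion relation, and in four dimensions the average diverges. Under our assumptions, the observed neutrino masses in TeV-scale gravity with $n=6,7$ require lepton number violating intermediate states lighter than about $30M_D$.
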